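\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\calA{\mathcal A}
\def\calE{\mathcal E}
\def\lb{[\![}
\def\rb{]\!]}
\def\Zq{\BZ[\![q]\!]}
\def\Bl{\mathrm{Bl}}

\begin{document}

\title[Induced subgraphs and all stable coefficients of the Jones polynomial]{
Induced subgraphs and all stable coefficients of the Jones polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $k$, the coefficient of $q^k$ in the stable limit of
the colored Jones polynomial of an alternating link is a polynomial in the
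counts of induced subgraphs with at most $k+1$ vertices of its reduced Tait
graph. This was known for $k\le 3$. It follows from a product formula
conjectured by Garoufalidis, Norin and Vuong, which we prove in a sharper form:
only graphs with no separating clique contribute, and the first coefficient of
each factor is a signed count of $2$-connected spanning subgraphs. We also prove
their conjectured formulas for the coefficients of $q^4$ and $q^5$, give a
closed formula for the first nine stable coefficients, and obtain a product
formula for the colored Jones polynomial itself in every color.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stable coefficients and induced subgraphs}

This paper shows that all stable coefficients of the Jones polynomial of an
alternating link are determined by counting small induced subgraphs of a planar
graph; see Theorem~\ref{thm.1} below.

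A loopless plane multigraph $G$ is a Tait graph of an alternating link $L_G$.
Let $\hat J_{G,n}(q)\in 1+q\BZ[q]$ be the Jones polynomial of $L_G$ colored by
the $(n+1)$-dimensional representation of $\mathfrak{sl}_2$, normalized to be
$1$ at the unknot and divided by its lowest term. By the work of Armond
\cite{Ar} and Garoufalidis--L\^e \cite{GL}, the coefficientwise limit
$$
\Phi_G(q)=\lim_{n\to\infty}\hat J_{G,n}(q)=\sum_{k\ge0}\phi_k(G)\,q^k
$$
exists. It depends neither on the embedding of $G$ nor on the multiplicities of
its edges \cite{AD1,GL}. Thus $\Phi$ and the \emph{stable coefficients}
$\phi_k$ are functions on simple planar graphs.

We write $|G|$ and $\|G\|$ for the numbers of vertices and edges of $G$, and
$G[S]$ for the subgraph induced by $S\subseteq V(G)$. Let $\lb H\rb(G)$ be the
number of sets $S$ with $G[S]\cong H$. Following \cite{GNV}, let
$c_1,c_2,c_3,c_{41},c_{42}$ be the functions $\lb H\rb$ for a vertex, an edge,
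a triangle, a $4$-cycle and $K_4$. There are unique integer valued functions
$C_k$ with
$$
\Phi(q)=(1-q)^{1-c_1+c_2}\prod_{k\ge2}(1-q^k)^{C_k}\,.
$$
Here the exponent of $1-q$, and the formula $C_2=c_3$, come from the work of
Dasbach--Lin \cite{DL}; see also \cite{GV}. The main theorem of Garoufalidis,
Norin and Vuong \cite[Thm.1.3]{GNV} computes $\phi_3$, and states that
$$
C_3=c_3-c_{41}+2c_{42}\,.
$$
They conjectured that every $C_k$ is an integer linear combination of the
$\lb H\rb$, where $|H|\le k+1$ and $H$ is \emph{irreducible}, i.e., not a sum of
two graphs along a vertex or an edge \cite[Conj.1.7, 1.8]{GNV}. They also
proposed formulas for $C_4$ and $C_5$, found by fitting data
\cite[Conj.1.5]{GNV}. To our knowledge no case $k\ge4$ was known. We prove all
of these conjectures.

\subsection{A product formula for $\Phi_G(q)$}

An \emph{atom} is a connected simple graph which cannot be disconnected by
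deleting the vertices of a complete subgraph. Atoms are irreducible, but not
conversely. Let $\calA$ be the set of planar atoms with at least three vertices.
A \emph{block} is a connected loopless multigraph with at least one edge and no
cut vertex. Define
$$
\kappa(H)=\sum_B(-1)^{\|B\|}\,,
$$
where $B$ runs over the spanning subgraphs of $H$ which are blocks. Finally, let
$Z_\emptyset=1$ and
\begin{equation}
\label{eq.Psi}
Z_G=(1-q)^{|G|-1}\Phi_G\,,\qquad
\Psi_H=\prod_{S\subseteq V(H)}Z_{H[S]}^{(-1)^{|H|-|S|}}\in1+q\Zq\,.
\end{equation}

\begin{theorem}
\label{thm.1}
{\rm(a)} We have
$$
\Phi(q)=(1-q)^{1-c_1+c_2}\prod_{H\in\calA}\Psi_H(q)^{\lb H\rb}\,.
$$
{\rm(b)} For every planar graph $H$ with $|H|\ge2$ we have
$$
\Psi_H(q)=1+\kappa(H)\,q^{|H|-1}+O(q^{|H|})\,.
$$
{\rm(c)} For every $k\ge2$ there are integers $a_k(H)$ such that
$$
C_k=\sum_{H\in\calA,\ |H|\le k}a_k(H)\,\lb H\rb
\;-\sum_{H\in\calA,\ |H|=k+1}\kappa(H)\,\lb H\rb\,.
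$$
In particular, $\phi_k$ is a polynomial in $c_1-c_2$ and in the $\lb H\rb$ with
$H\in\calA$ and $|H|\le k+1$.
\end{theorem}

The bound $k+1$ is optimal for every $k$, and the expression in (c) is unique;
see Remark~\ref{rem.unique}.

\subsection{Formulas for $\phi_4,\dots,\phi_8$}

Let $c_{ji}=\lb Gv^j_i\rb$, where the $Gv^j_i$ are the irreducible planar graphs
with $j$ vertices. They are listed in Table~\ref{t.kappa}.

\begin{theorem}
\label{thm.2}
We have:
\begin{align*}
C_4&=c_3-c_{41}+5c_{42}+c_{51}-c_{52}-2c_{53}-3c_{54}\,,\\
C_5&=c_3-c_{41}+12c_{42}+c_{51}-4c_{53}-9c_{54}\\
&\quad-c_{61}+c_{62}-2c_{63}-c_{64}+2c_{65}+3c_{66}+4c_{68}-4c_{69}\\
&\quad+2c_{610}+c_{611}-3c_{612}+4c_{613}+c_{614}-5c_{616}-16c_{618}+c_{619}\,.
\end{align*}
\end{theorem}

Such lists become long as $k$ grows, and a sum over sets of edges is more
convenient. Let $B$ be a simple plane block. For distinct vertices $u,v$, let
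$d(u,v)$ be the number of faces of $B$ which contain both, minus the number of
edges between them. Define
$$
s_i(B)=\sum_{\{u,v\}}\binom{d(u,v)}{i}\,,\qquad
s'(B)=\sum_{\{p,p'\}}\binom{|V(p)\cap V(p')|}{3}\,,
$$
where the second sum is over the pairs of distinct faces of $B$, and let
$$
w(B)=\frac{q^{|B|-1}}{(1+q)^{|B|-2}}
\Big(1+s_2(B)\,q^3+\big(s_3(B)-s_2(B)+s'(B)\big)q^4\Big)\,.
$$
We identify a set $F$ of edges with the subgraph it forms, and write $\Bl(F)$
for the set of maximal blocks in $F$.

\begin{theorem}
\label{thm.3}
If $G$ is a simple plane graph with $N_4$ cycles of length four (induced or
not), then
$$
\Phi_G(q)=(1-q)^{1-|G|}\sum_{F\subseteq E(G)}(-1)^{|F|}\prod_{B\in\Bl(F)}w(B)
\;+\;N_4\,q^8+O(q^9)\,.
$$
\end{theorem}

The stable limit of an $A$-adequate link depends only on its reduced all-$A$
graph \cite[Cor.2.3]{AD2}, which is planar. Hence Theorems
\ref{thm.1}--\ref{thm.3} apply to $A$-adequate links as well.

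\subsection{A product formula in every color}

Part (b) of Theorem~\ref{thm.1} is the limit of a statement about the whole
colored Jones polynomial.

\begin{theorem}
\label{thm.4}
For every $n\ge1$ and every plane block $H$ there is a series
$$
\Psi_{H,n}(q)\in1+\kappa(H)\,q^{|H|-1}+q^{|H|}\Zq
$$
such that for every loopless plane multigraph $G$ we have
$$
\hat J_{G,n}(q)=\Big(\frac{1-q^{n+1}}{1-q}\Big)^{|G|-1}\prod_S\Psi_{G[S],n}(q)\,,
$$
where the product is over the sets $S\subseteq V(G)$ which induce a block.
\end{theorem}

The proof in \cite{GNV} classifies the low order terms of a $q$-hypergeometric
sum. We use skein theory instead, as in \cite{Ar,AD1}. We write each cabled
crossing as $1-T$, where $T$ contains a turnback. If a connected plane graph $G$
has a turnback on every edge, then one strand detaches from each vertex, and
these strands close up to one circle in each face. By Euler's formula this
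produces exactly the factor $q^{|G|-1}$. This is Lemma~\ref{lem.peel}, the main
new step.

The passage from this estimate to a product follows the pattern of Mayer's
expansion over $2$-connected graphs; see for instance \cite{JTTU}. For the
chromatic polynomial, a product over induced subgraphs goes back to Baker
\cite{Ba} and Biggs \cite{Bi}; see also \cite{MV} for the role of separating
cliques. We compare the two products in Lemma~\ref{lem.chrom}.

\section{Networks and the $q$-series $\Phi_G(q)$}

\subsection{A review of skein theory}

In this section we recall standard facts about the Kauffman bracket over
$\BQ(A)$; see \cite{KL} and \cite[Ch.13, 14]{Li}. Put $t=-A^{-2}$, $q=t^2$ and
$$
[k]=t^{1-k}\,\frac{1-q^k}{1-q}\,,\qquad[k]!=[1][2]\cdots[k]\,.
$$
We expand rational functions of $q$ at $q=0$. The Jones--Wenzl idempotent $f_a$
of the Temperley--Lieb algebra $TL_a$ has closure $[a+1]$. It absorbs the smaller
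idempotents, and it spans $f_aTL_af_a$.

Let $\calE_{a,b}=(f_a\otimes f_b)TL_{a+b}(f_a\otimes f_b)$. For
$0\le j\le\min(a,b)$ put $c=a+b-2j$. Let $U_j$ be the diagram with $j$ nested
cups placed between $a-j$ and $b-j$ through strands, and let $U_j^*$ be its
reflection. The elements
\begin{equation}
\label{eq.P}
P_j=P_j^{a,b}=\frac{[c+1]\,[a]!\,[b]!\,[c]!}{[a+b-j+1]!\,[j]!\,[a-j]!\,[b-j]!}\;
(f_a\otimes f_b)\,U_j\,f_c\,U_j^*\,(f_a\otimes f_b)
\end{equation}
are orthogonal idempotents which form a basis of $\calE_{a,b}$. Their sum is the
unit $f_a\otimes f_b$, which we denote by $1$. Moreover $P_0=f_{a+b}$, the
closure of $P_j$ is $[c+1]$, and a half turn of the plane takes $P_j^{a,b}$ to
$P_j^{b,a}$. We write $T=\sum_jT(j)P_j$ for $T\in\calE_{a,b}$.

By the half twist formula, the crossing of two cables $f_n$ whose $A$-smoothing
is the identity equals $A^{n^2}R$, where
\begin{equation}
\label{eq.R}
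R(j)=(-1)^jq^{j(2n+1-j)/2}\,,\qquad0\le j\le n\,.
\end{equation}

\subsection{Networks}

A \emph{network} is a loopless multigraph $G$ embedded in $S^2$, with a color
$n_v\ge0$ for each vertex $v$ and a label $T_e\in\calE_{n_u,n_v}$ for each edge
$e=uv$. It is \emph{integral} if $T_e(j)\in\Zq$ for all $e$ and $j$.

A network defines a skein element as follows. Around each vertex $v$ draw the
boundary of a thin neighborhood of the half-edges at $v$, stopping just short of
the midpoints of the edges. Replace this circle by $n_v$ parallel copies which
pass through $f_{n_v}$. Near the midpoint of $e=uv$ the cables of $u$ and $v$
run side by side, transversally to $e$; insert $T_e$ there. Let
$\langle G\rangle$ be the bracket of the result, and define the \emph{value} of
the network by
$$
W(G)=\frac{\langle G\rangle}{\prod_v[n_v+1]}\,.
$$
If all colors equal $n$ and all labels equal $T$, we write $W_n(G;T)$.

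The value is linear in each label. It does not change when we delete an isolated
vertex or an edge labeled $1$. An edge labeled $TT'$ may be replaced by two
parallel edges next to each other, labeled $T$ and $T'$. A single edge with
colors $a,b$ and label $T$ has value
\begin{equation}
\label{eq.edge}
\sum_jT(j)\,q^j\,\frac{(1-q)(1-q^{a+b+1-2j})}{(1-q^{a+1})(1-q^{b+1})}\,.
\end{equation}

\begin{lemma}
\label{lem.mult}
The value of a network is the product of the values of its maximal blocks.
\end{lemma}

\begin{proof}
Delete the isolated vertices. If there are at least two maximal blocks, then
some simple closed curve has edges on both sides, and either misses $G$ or meets
it in a single vertex $v$. In the first case the bracket factors. In the second
case the curve can be chosen to meet the skein element only by crossing the cable
of $v$ twice. The two sides are then multiples $\lambda f_{n_v}$ and
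$\lambda'f_{n_v}$. The brackets of the two parts and of the whole are
$\lambda[n_v+1]$, $\lambda'[n_v+1]$ and $\lambda\lambda'[n_v+1]$. In both cases
the value factors, and we conclude by induction.
\end{proof}

\subsection{Removing one strand from each vertex}

Let $a,b\ge1$. For $1\le j\le\min(a,b)$ let
$$
\rho^{a,b}_j=\frac{(1-q^a)(1-q^b)}{(1-q^j)(1-q^{a+b+1-j})}\in1+q\Zq\,.
$$
Define $\iota:\calE_{a-1,b-1}\to\calE_{a,b}$ by
$\iota(T)=(f_a\otimes f_b)U_1TU_1^*(f_a\otimes f_b)$. Since $f_a\otimes f_b$
absorbs $f_{a-1}$ and $f_{b-1}$, the map $\iota$ takes the diagram in
\eqref{eq.P} for $(a-1,b-1,j-1)$ to the diagram for $(a,b,j)$. Comparing the
scalars, we get
\begin{equation}
\label{eq.iota}
P_j^{a,b}=\frac{[a][b]}{[j][a+b+1-j]}\,\iota(P_{j-1}^{a-1,b-1})
=t\,\rho_j^{a,b}\,\iota(P_{j-1}^{a-1,b-1})\,.
\end{equation}

Let $G$ be a connected network with at least one edge, such that all colors are
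positive and $T_e(0)=0$ for all $e$. Define a network $G^+$ as follows.
\begin{itemize}
\item Keep each vertex $v$ of $G$, with color $n_v-1$.
\item Keep each edge $e=uv$, with label
$T_e^+(j)=\rho_{j+1}^{n_u,n_v}\,T_e(j+1)$.
\item Add a vertex of color $1$ in each face of $G$, and join it to each corner
of that face by an edge labeled $P_0$.
\end{itemize}

\begin{lemma}
\label{lem.peel}
If $G$ is as above and has $m$ faces, then
$$
W(G)=q^{|G|-1}\,(1+q)^m\prod_{v\in V(G)}\frac{1-q^{n_v}}{1-q^{n_v+1}}\;W(G^+)\,.
$$
\end{lemma}

\begin{proof}
By \eqref{eq.iota} we have $T_e=t\,\iota(T_e^+)$. The two middle strands at the
edge $e=uv$ are the outermost strands of the cables of $u$ and $v$. In
$\iota(T_e^+)$ they are joined to each other on both sides of $e$, and the other
strands pass through $T_e^+$. After this substitution at every edge, the
outermost strands follow the boundary walks of the faces. Since $G$ is connected,
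they form exactly one circle in each face. At a corner at $v$, this circle and
the remaining $n_v-1$ strands of $v$ pass together through
$f_{n_v}=P_0^{n_v-1,1}$. We have obtained the skein element of $G^+$. Hence
$\langle G\rangle=t^{\|G\|}\langle G^+\rangle$, and
$$
W(G)=t^{\|G\|}\,[2]^m\prod_v\frac{[n_v]}{[n_v+1]}\;W(G^+)\,.
$$
Now $[2]=t^{-1}(1+q)$ and $[k]/[k+1]=t(1-q^k)/(1-q^{k+1})$. By Euler's formula,
the total exponent of $t$ is $\|G\|-m+|G|=2|G|-2$.
\end{proof}

Let $r(G)$ be the number of vertices of $G$ minus its number of components.
Part (a) of the next proposition is close to Armond's estimate for the degree of
a crossingless skein element \cite{Ar}. Parts (b) and (c) give the cancellation
that we need.

\begin{proposition}
\label{prop.order}
Let $G$ be an integral network.
\newline
{\rm(a)} We have $W(G)\in\prod_eT_e(0)+q\Zq$.
\newline
{\rm(b)} If all colors are positive and $T_e(0)=0$ for all $e$, then
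$$
W(G)\in q^{r(G)}\Big(\prod_eT_e(1)+q\Zq\Big)\,.
$$
{\rm(c)} The conclusion of (b) also holds if all colors are positive, $G$ has no
bridge, and $T_e(0)\in q\Zq$ for all $e$.
\end{proposition}

\begin{proof}
Write $T_e=T_e(0)\cdot1+T_e'$, so that $T'_e(0)=0$. By linearity,
\begin{equation}
\label{eq.expand}
W(G)=\sum_{F\subseteq E(G)}W'(F)\prod_{e\notin F}T_e(0)\,,
\end{equation}
where $W'(F)$ is the value of $F$ with the labels $T_e'$, and $W'(\emptyset)=1$.
If $e$ has an end of color $0$ then $T_e'=0$. So only those $F$ whose vertices
have positive colors contribute.

Let (a$_N$) and (b$_N$) be the statements for networks with colors at most $N$.
By \eqref{eq.expand}, (b$_N$) implies (a$_N$), since $r(F)\ge1$ for
$F\ne\emptyset$. We prove (b$_N$) by induction on $N\ge1$. By
Lemma~\ref{lem.mult} we may assume that $G$ is connected and has an edge. The
network $G^+$ is integral, and (a) holds for it. Indeed, if $N\ge2$ this is
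(a$_{N-1}$). If $N=1$, every edge of $G^+$ has an end of color $0$, so all labels
are scalars and $W(G^+)$ is their product. Since $P_0(0)=1$ and
$T_e^+(0)\equiv T_e(1)$ modulo $q$, Lemma~\ref{lem.peel} gives (b$_N$). This
proves (a) and (b).

For (c), part (b) shows that the term of $F$ in \eqref{eq.expand} has order at
least $r(F)+\|G\|-|F|$. Deleting an edge lowers $r$ by at most one, and the first
deletion does not lower it because $G$ has no bridge. So this order exceeds
$r(G)$ unless $F=E(G)$. To the remaining term apply (b), using
$T'_e(1)\equiv T_e(1)$ modulo $q$.
\end{proof}

\subsection{Some properties of $\Phi_G(q)$}

The link $L_G$ has one crossing on each edge of $G$, and its all-$A$ state
consists of the circles around the vertices. By \eqref{eq.R}, its normalized
colored Jones polynomial is $[n+1]^{|G|-1}W_n(G;R)$, up to a sign and a power of
$A$. Proposition~\ref{prop.order}(a) gives $W_n(G;R)\in1+q\Zq$. Therefore
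\begin{equation}
\label{eq.J}
\hat J_{G,n}=\Big(\frac{1-q^{n+1}}{1-q}\Big)^{|G|-1}W_n(G;R)\,.
\end{equation}
Moreover $R(j)\equiv P_0(j)$ modulo $q^n$ for all $j$. By linearity and
Proposition~\ref{prop.order}(a), we recover Armond's description \cite{Ar} of
the stable limit:
\begin{equation}
\label{eq.limit}
Z_G=\lim_{n\to\infty}W_n(G;R)=\lim_{n\to\infty}W_n(G;P_0)\,.
\end{equation}

For sums along an edge, the next lemma is due to Armond--Dasbach \cite{AD1}. For
sums along a triangle, the argument is the one used for products of spin networks
in \cite{Ha} and \cite[Sec.6]{EHL}.

\begin{lemma}
\label{lem.clique}
Let $G=G_1\cup G_2$ be a simple planar graph, where $K=G_1\cap G_2$ is complete
or empty. Then $Z_GZ_K=Z_{G_1}Z_{G_2}$.
\end{lemma}

\begin{proof}
{\bf Case 1}: $|K|\le1$. Use Lemma~\ref{lem.mult} and \eqref{eq.limit}.

{\bf Case 2}: $K$ is a triangle, and $G$ is drawn with $G_1$ and $G_2$ on
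opposite sides of $K$. Color all vertices by $n$ and label all edges by
$P_0=f_{2n}$. The curve $K$ meets the skein element only in the three idempotents
on its edges. Cutting along $K$ gives two elements $\xi_1,\xi_2$ of the skein
module of a disk with three idempotents $f_{2n}$ on its boundary. This module is
one-dimensional \cite[Ch.14]{Li}. Let $\eta_1,\eta_2$ be the elements obtained in
the same way from $K$ alone. The bilinear pairing given by gluing the disks then
satisfies
$$
\langle\xi_1,\xi_2\rangle\langle\eta_1,\eta_2\rangle
=\langle\xi_1,\eta_2\rangle\langle\eta_1,\xi_2\rangle\,.
$$
Divide by $[n+1]^{|G|+|K|}$ and let $n\to\infty$.

{\bf Case 3}: $|K|=2$. Double the edge $K$, and draw $G_1$ and $G_2$ on opposite
sides of the resulting bigon. This changes none of the four series. Now argue as
in Case 2; the module with two idempotents $f_{2n}$ is also one-dimensional.

{\bf Case 4}: $K$ is arbitrary. For a component $D$ of $G-V(K)$, let
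$N(D)\subseteq V(K)$ be its set of neighbors. We have $|N(D)|\le3$, since $G$ has
no $K_5$ minor. We claim that
\begin{equation}
\label{eq.comp}
Z_G=Z_K\prod_DZ_{G[D\cup N(D)]}/Z_{G[N(D)]}\,.
\end{equation}
Choose $D$ with $|N(D)|$ minimal. By induction on the number of components, it
suffices to show that one of Cases 1--3 applies to $G[D\cup N(D)]$ and $G-D$.
This is clear if $|N(D)|\le2$. Otherwise every component has three neighbors,
and $D$ lies in a face of $K$ bounded by the triangle $N(D)$. No other component
lies in this face: two such components, the triangle, and one vertex on its other
side would give a planar graph with a $K_{3,3}$ minor. So Case 2 applies.
Equation \eqref{eq.comp} for $G$, $G_1$ and $G_2$ gives the lemma.
\end{proof}

For example, let $K_5^-$ be $K_5$ minus an edge. Then
$\Phi_{K_5^-}\Phi_{K_3}=\Phi_{K_4}^2$, which is the identity asked for in
\cite[Question 1.6]{GNV}.

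\section{The product formula}

\subsection{A lemma on blocks}

Let $H$ be a loopless multigraph with vertex set $V$, where $|V|\ge2$. To each
subgraph $B$ of $H$ which is a block assign a variable $y_B$ of weight $|B|-1$.
In the ring of power series in these variables over $\BQ$, let
$$
Y_S=\sum_{F\subseteq E(H[S])}\ \prod_{B\in\Bl(F)}y_B\,,\qquad
\psi_H=\sum_{S\subseteq V}(-1)^{|V|-|S|}\log Y_S\,.
$$

\begin{lemma}
\label{lem.mayer}
If $H$ is not a block then $\psi_H=0$. In all cases,
$$
\psi_H=\sum_{B:\ V(B)=V}y_B+(\text{terms of weight at least }|V|)\,.
$$
\end{lemma}

\begin{proof}
We obtain $Y_S$ from $Y_V$ by setting $y_B=0$ whenever $V(B)\not\subseteq S$. By
inclusion-exclusion, $\psi_H$ is the sum of those terms of $\log Y_V$ whose
blocks cover $V$. Let $y_{B_1}\cdots y_{B_m}$ be such a monomial with nonzero
coefficient, and let $U=B_1\cup\dots\cup B_m$.

The coefficient does not change if we set $y_B=0$ for all $B\not\subseteq U$.
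Then $Y_V$ becomes a product over the maximal blocks of $U$. So each monomial of
its logarithm uses variables from only one of them. It follows that $U$ is a
block. Since $U$ spans $H$, the graph $H$ is a block as well.

Order the $B_i$ so that each one after the first meets the union of the earlier
ones. Each such $B_i$ adds at most $|B_i|-1$ vertices, so
$\sum_i(|B_i|-1)\ge|V|-1$. If equality holds and $m\ge2$, then $B_m$ meets the
earlier ones in a single vertex. This would be a cut vertex of $U$. So equality
forces $m=1$. Finally, the coefficient of $y_B$ in $\log Y_V$ is $1$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.4}}

For a loopless plane multigraph $H$ define
$$
\Psi_{H,n}=\prod_{S\subseteq V(H)}W_n(H[S];R)^{(-1)^{|H|-|S|}}\in1+q\Zq\,.
$$
This equals $1$ if $|H|\le1$. M\"obius inversion gives
$W_n(G;R)=\prod_{S\subseteq V(G)}\Psi_{G[S],n}$.

Write $R=1-(1-R)$ on every edge and expand. By Lemma~\ref{lem.mult},
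$W_n(H[S];R)$ is the value of $Y_S$ at
$$
y_B=(-1)^{\|B\|}\,W_n(B;1-R)\,.
$$
We have $(1-R)(0)=0$ and $(1-R)(1)=1+q^n$. So Proposition~\ref{prop.order}(b)
gives
$$
y_B=(-1)^{\|B\|}q^{|B|-1}+O(q^{|B|})\,.
$$
Under this substitution $\psi_H$ becomes $\log\Psi_{H,n}$. By
Lemma~\ref{lem.mayer}, $\Psi_{H,n}=1$ unless $H$ is a block, and
$\log\Psi_{H,n}=\kappa(H)q^{|H|-1}+O(q^{|H|})$ whenever $|H|\ge2$. Together with
\eqref{eq.J}, this proves the theorem. \qed

\subsection{Proof of Theorem \ref{thm.1}}

By \eqref{eq.limit} we have $\Psi_H=\lim_n\Psi_{H,n}$, which gives (b).

M\"obius inversion of \eqref{eq.Psi} gives $Z_G=\prod_S\Psi_{G[S]}$. The empty
set and the single vertices contribute $1$, and each edge contributes $1-q$.
Suppose that $|H|\ge2$ and $H$ is not an atom. Then $H=H[V_1]\cup H[V_2]$, where
$V_1,V_2$ are proper subsets of $V(H)$ and $H[V_1\cap V_2]$ is complete or empty.
By Lemma~\ref{lem.clique}, for every $S\subseteq V(H)$,
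$$
\log Z_{H[S]}=\log Z_{H[S\cap V_1]}+\log Z_{H[S\cap V_2]}
-\log Z_{H[S\cap V_1\cap V_2]}\,.
$$
For each term on the right there is a vertex whose membership in $S$ does not
affect it. So its alternating sum over $S$ vanishes, and $\Psi_H=1$. This proves
(a).

For $H\in\calA$ write $\Psi_H=\prod_{k\ge1}(1-q^k)^{a_k(H)}$. The exponents are
uniquely determined integers; see \cite[Lem.1.4]{GNV}. By (a) we have
$C_k=\sum_Ha_k(H)\lb H\rb$. By (b) we have $a_k(H)=0$ for $k<|H|-1$, and
$a_{|H|-1}(H)=-\kappa(H)$. Since $\phi_k+C_k$ is a polynomial in
$c_1-c_2,C_2,\dots,C_{k-1}$, part (c) follows. \qed

\begin{remark}
\label{rem.unique}
The functions $\lb H\rb$, for $H$ connected and planar, are algebraically
independent on planar graphs. Indeed, let $H_1,\dots,H_m$ be distinct such
graphs, ordered by their number of vertices. The matrix $(\lb H_i\rb(H_j))$ is
unitriangular, and each $\lb H_i\rb$ is additive under disjoint union. So the
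values of $(\lb H_1\rb,\dots,\lb H_m\rb)$ include the image of $\BN^m$ under an
invertible linear map, which is Zariski dense. Hence the expressions for $C_k$
and $\phi_k$ are unique. They involve the cycle of length $k+1$, for which
$\kappa=(-1)^{k+1}$. Thus the bound $k+1$ cannot be lowered.
\end{remark}

\section{The coefficients of $q^4,\dots,q^8$ in $\Phi_G(q)$}

\subsection{Analysis of a single block}

For a simple plane block $B$ let $\Lambda(B)=\lim_nW_n(B;1-P_0)$. The limit
exists by linearity and \eqref{eq.limit}, and $\Lambda(K_2)=q$. Expanding
$P_0=1-(1-P_0)$ and using Lemma~\ref{lem.mult}, we get
\begin{equation}
\label{eq.ZL}
Z_G=\sum_{F\subseteq E(G)}(-1)^{|F|}\prod_{B\in\Bl(F)}\Lambda(B)\,.
\end{equation}

\begin{proposition}
\label{prop.block}
We have $\Lambda(B)=w(B)+O(q^{|B|+4})$.
\end{proposition}

\begin{proof}
Since $w(K_2)=q$, we may assume that $|B|\ge3$. Then every face of $B$ is bounded
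by a cycle. Fix $n\ge5$ and apply Lemma~\ref{lem.peel} to $W_n(B;1-P_0)$. Call
the vertices of color $n-1$ black and those of color $1$ white. The old edges of
$B^+$ have the label $j\mapsto\rho^{n,n}_{j+1}$. There are $2\|B\|$ new edges,
with the label $P_0^{n-1,1}$.

{\bf Step 1}: \emph{Rewriting the labels.} By \eqref{eq.edge}, a single new edge
has value
$$
\pi=\frac{1-q^{n+1}}{(1+q)(1-q^n)}\,.
$$
Write $P_0^{n-1,1}=\pi(1+g)$. Then $g(0)\in q\Zq$, $g(1)=-1$, and a single edge
labeled $g$ has value $0$.

A white vertex of degree two between two black vertices can be replaced by one
edge. The label of that edge is the element of $\calE_{n-1,n-1}$ formed by the
white circle and its two labels, divided by $[2]$. Let $\vartheta$ be the label
obtained in this way from two labels $g$. The labels $g$ and $1$ give $0$, since
closing the white strand of $g$ gives a multiple of $f_{n-1}$ with closure $0$.
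Hence two labels $P_0$ give $\pi^2(1+\vartheta)$.

On the other hand, two labels $P_0=f_n$ give $M/[2]$, where
$M=U_1^*(f_n\otimes f_n)U_1$. We have $\iota(T)\iota(T')=\iota(TMT')$. Since
$P^{n,n}_{j+1}$ is idempotent, \eqref{eq.iota} shows that
$t\rho^{n,n}_{j+1}M(j)=1$. Therefore
\begin{equation}
\label{eq.theta}
\rho^{n,n}_{j+1}=\frac{1}{(1+q)\,\pi^2\,(1+\vartheta(j))}\,,\qquad
1+\vartheta(j)=\frac{(1+q)(1-q^{j+1})(1-q^{2n-j})}{(1-q^{n+1})^2}\,.
\end{equation}
We substitute this in Lemma~\ref{lem.peel}. The powers of $\pi$ from the old and
new edges cancel, and Euler's formula gives
\begin{equation}
\label{eq.Omega}
W_n(B;1-P_0)=\frac{q^{|B|-1}}{(1+q)^{|B|-2}}
\Big(\frac{1-q^n}{1-q^{n+1}}\Big)^{|B|}\,\Omega\,.
\end{equation}
Here $\Omega$ is the value of $B^+$ with the label $(1+\vartheta)^{-1}$ on the
old edges and $1+g$ on the new edges.

{\bf Step 2}: \emph{Expanding $\Omega$.} By \eqref{eq.theta} we have
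$\vartheta(j)\in q\Zq$. By Proposition~\ref{prop.order}(a), we may therefore
expand $(1+\vartheta)^{-1}=\sum_{i\ge0}(-\vartheta)^i$ on each old edge. Replace
an edge labeled $\vartheta^i$ by $i$ parallel paths of length two, and expand the
labels $1+g$. We get
$$
\Omega=\sum_\Gamma(-1)^{\sum_ei_e}\,W(\Gamma)\,,
$$
where all edges of $\Gamma$ are labeled $g$, and $\Gamma$ is given by the
following choices.
\begin{itemize}
\item For each face of $B$, its white vertex is joined to a subset of the
vertices of the face.
\item For each edge $e$ of $B$, there are $i_e\ge0$ further white vertices, each
joined to both ends of $e$.
\end{itemize}
We discard isolated vertices. Each $\Gamma$ is simple and bipartite. If it has a
bridge, then $W(\Gamma)=0$ by Lemma~\ref{lem.mult}. Otherwise
Proposition~\ref{prop.order}(c) gives
\begin{equation}
\label{eq.Gamma}
W(\Gamma)=(-1)^{\|\Gamma\|}q^{r(\Gamma)}+O(q^{r(\Gamma)+1})\,.
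\end{equation}
Each component of a bridgeless $\Gamma$ has at least two vertices of each color
and minimum degree at least two. So $r(\Gamma)\le4$ only if $\Gamma$ is empty,
$K_{2,2}$ or $K_{2,3}$.

{\bf Step 3}: \emph{Counting.} By \eqref{eq.Gamma}, each $K_{2,3}$ has value
$q^4+O(q^5)$. The network $K_{2,2}$ reduces to a single edge labeled
$\vartheta^2$. By \eqref{eq.edge} and \eqref{eq.theta}, its value modulo $q^5$ is
$$
(1-q)\sum_{j\ge0}q^j\big(q-q^{j+1}-q^{j+2}\big)^2\equiv q^3-q^4\,.
$$
For $i=2,3$, the signed number of $\Gamma\cong K_{2,i}$ whose black vertices are
$u$ and $v$ is the coefficient of $z^i$ in $(1+z)^{d(u,v)}$. Indeed, each common
face contributes a factor $1+z$, and an edge $uv$ contributes $(1+z)^{-1}$. If
$\Gamma\cong K_{2,3}$ has three black vertices, then its two white vertices come
from faces. There are $s'(B)$ such terms, all with positive sign. Thus
$$
\Omega=1+s_2(B)(q^3-q^4)+\big(s_3(B)+s'(B)\big)q^4+O(q^5)\,,
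$$
and the proposition follows from \eqref{eq.Omega}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.3}}

By Proposition~\ref{prop.block}, $\Lambda(B)=w(B)+O(q^9)$ when $|B|\ge5$. Apart
from $K_2$, the remaining blocks are the triangle, the $4$-cycle, $K_4$ minus an
edge, and $K_4$. Denote their series $\Lambda(B)$ by
$\Lambda_3,\Lambda_4,\Lambda_5,\Lambda_6$, according to the number of edges.

Let $(q)_k=(1-q)\cdots(1-q^k)$. By \cite{AD1} and \cite[Lem.1.5]{GV}, the series
$\Phi$ of the cycle of length $l$ is
$$
h_l=\sum_{j\ge0}(-1)^{lj}q^{lj(j+1)/2-j}(1-q^{2j+1})\,,\qquad h_3=(q)_\infty\,.
$$
The skein element of $K_4$ with colors $n$ and labels $P_0$ is the tetrahedral
spin network with all edges colored $2n$. By \cite{KL}, its bracket is
$$
\frac{[n]!^{12}}{[2n]!^6}\sum_{k=0}^n\frac{(-1)^k\,[4n+1-k]!}{[n-k]!^4\,[k]!^3}\,.
$$
Equation \eqref{eq.limit} then gives the known series (compare \cite{GL,EHL})
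\begin{align}
\label{eq.K4}
\Phi_{K_4}&=(q)_\infty^3\sum_{k\ge0}\frac{(-1)^kq^{k(3k+1)/2}}{(q)_k^3}\\
\notag
&=1-3q-q^2+5q^3+3q^4+3q^5-7q^6-5q^7-8q^8+O(q^9)\,.
\end{align}
For the four blocks, Equation \eqref{eq.ZL} reads as follows; the third line uses
Lemma~\ref{lem.clique}.
\begin{align*}
(1-q)^2h_3&=1-3q+3q^2-\Lambda_3\,,\\
(1-q)^3h_4&=1-4q+6q^2-4q^3+\Lambda_4\,,\\
(1-q)^3h_3^2&=1-5q+10q^2-8q^3-(2-4q)\Lambda_3+\Lambda_4-\Lambda_5\,,\\
(1-q)^3\Phi_{K_4}&=1-6q+15q^2-16q^3-(4-12q)\Lambda_3+3\Lambda_4-6\Lambda_5
+\Lambda_6\,.
\end{align*}
Solving modulo $q^9$, we find
\begin{align*}
\Lambda_3&\equiv\frac{q^2(1+q^4)}{1+q}\,,&
\Lambda_4&\equiv\frac{q^3(1+2q^3+2q^4)}{(1+q)^2}+q^8\,,\\
\Lambda_5&\equiv\frac{q^3(1+q^3+q^4)}{(1+q)^2}\,,&
\Lambda_6&\equiv\frac{q^3}{(1+q)^2}\,.
\end{align*}
The triples $(s_2,s_3,s')$ of the four blocks are $(0,0,1)$, $(2,0,4)$, $(1,0,2)$
and $(0,0,0)$. So $\Lambda(B)\equiv w(B)$ modulo $q^9$ for every block except the
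$4$-cycle, where the difference is $q^8$. Every $\Lambda(B)$ is divisible by $q$,
so modulo $q^9$ this difference affects a term of \eqref{eq.ZL} only when $F$ is
itself a $4$-cycle. These terms give $N_4q^8$. \qed

\subsection{Proof of Theorem \ref{thm.2}}

Let $\chi_G$ be the chromatic polynomial of $G$, and let $x=q/(1+q)$. Put
$Z^\chi_G=x^{|G|}\chi_G(1/x)$, and define $\Psi^\chi_H$ from $Z^\chi$ as in
\eqref{eq.Psi}.

\begin{lemma}
\label{lem.chrom}
For $H\in\calA$ we have $\log\Psi_H=(1+q)\log\Psi^\chi_H+O(q^{|H|+1})$.
\end{lemma}

\begin{proof}
Whitney's expansion \cite{Wh} states that
$Z_G^\chi=\sum_F(-1)^{|F|}x^{r(F)}$. Hence $\log\Psi_H^\chi$ is the value of
$\psi_H$ at $y_B=(-1)^{\|B\|}x^{|B|-1}$. By \eqref{eq.ZL} and
Proposition~\ref{prop.block}, we obtain $\log\Psi_H$ by multiplying each of these
$y_B$ by a factor $1+q+O(q^3)$. By Lemma~\ref{lem.mayer}, the terms of $\psi_H$
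of weight $|H|-1$ are linear, so they are multiplied by $1+q+O(q^3)$. All other
terms are $O(q^{|H|})$ and are multiplied by $1+O(q)$.
\end{proof}

By Theorem~\ref{thm.1} we need $\kappa(H)$ for the planar atoms with six
vertices, and $\Psi_H$ modulo $q^6$ for those with three, four or five vertices.
The values of $\kappa$ are given in Table~\ref{t.kappa}. They yield the last two
lines of the formula for $C_5$.

For the cycle of length $l$ we have $\Psi=h_l/(1-q)$, and for $K_4$ we have
$\Psi=(1-q)\Phi_{K_4}/h_3^4$. Thus, modulo $q^6$,
\begin{align*}
\Psi_{K_3}&\equiv(1-q^2)(1-q^3)(1-q^4)(1-q^5)\,,&
\Psi_{Gv^4_1}&\equiv1+q^3+q^4+q^5\,,\\
\Psi_{Gv^4_2}&\equiv1-2q^3-5q^4-12q^5\,,&
\Psi_{Gv^5_1}&\equiv1-q^4-q^5\,.
\end{align*}
For the three remaining atoms we use Lemma~\ref{lem.chrom}. The chromatic
polynomial also satisfies the identity of Lemma~\ref{lem.clique}, so only atoms
have $\Psi^\chi\ne1$. An edge has $\Psi^\chi=(1+q)^{-1}$, a triangle has
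$\Psi^\chi=1-q^2$, and a $4$-cycle has $\Psi^\chi=1+q^3$. None of the three
graphs contains $K_4$, so for each of them
$$
\Psi_H^\chi=\frac{(1+q)^{c_2-5}\,q^5\,\chi_H(1+1/q)}
{(1-q^2)^{c_3}\,(1+q^3)^{c_{41}}}\,.
$$
Modulo $q^6$ we get:
{\small
$$
\begin{array}{|c|l|c|l|l|}\hline
H&\chi_H(z)&c_2,c_3,c_{41}&\Psi^\chi_H&\Psi_H\\ \hline
Gv^5_2&z(z-1)((z-1)^2+(z-2)^3)&6,0,3&1+q^4-q^5&1+q^4\\ \hline
Gv^5_3&z(z-1)(z-2)((z-2)^2+1)&7,2,2&1+2q^4+2q^5&1+2q^4+4q^5\\ \hline
Gv^5_4&z(z-2)((z-2)^3+1)&8,4,1&1+3q^4+6q^5&1+3q^4+9q^5\\ \hline
\end{array}
$$
}
The triangle has $a_4=a_5=1$. For $|H|\ge4$ and $k\le5$, the exponent $a_k(H)$ is
minus the coefficient of $q^k$ in $\Psi_H$. This gives the formula for $C_4$ and
the first line of the formula for $C_5$. \qed

\appendix

\section{Computations}

The numbers of irreducible planar graphs with $3$, $4$, $5$ and $6$ vertices are
$1$, $2$, $5$ and $19$ \cite{GNV}. Table~\ref{t.kappa} describes all of them
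except the triangle. We matched our descriptions with the numbering of
\cite{GNV} through the series and the links tabulated there. The $l$-wheel is the
cone over the cycle of length $l$. The values of $\kappa$ are obtained as follows.

\begin{itemize}
\item A cycle or a graph $K_{2,m}$ is its own only spanning block.
\item If $H$ is not an atom then $\Psi_H=1$, so $\kappa(H)=0$ by
Theorem~\ref{thm.1}(b).
\item Let $H'$ be obtained by subdividing an edge $e$ of a simple graph $H$ with
$|H|\ge3$. The spanning blocks of $H'$ correspond to those of $H$ which contain
$e$. Hence
\begin{equation}
\label{eq.subdiv}
\kappa(H')=\kappa(H-e)-\kappa(H)\,.
\end{equation}
A difference in the third column refers to this rule.
\item In the other cases, the third column lists the numbers of spanning blocks
with $|H|,|H|+1,\dots,\|H\|$ edges.
\end{itemize}

The lists in the last item are short enough to find by hand. On six vertices, a
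spanning block with six edges is a Hamiltonian cycle. One with seven edges is a
Hamiltonian cycle with a chord, or a copy of $Gv^6_2$. For more edges we start
from all spanning subgraphs, remove those with a vertex of degree at most one,
and then remove those which still have a cut vertex. For the octahedron this gives
$$
132=16\cdot6+36\,,\qquad273=\tbinom{12}{4}-198-24\,,\qquad
196=\tbinom{12}{3}-24\,.
$$
The octahedron is edge-transitive, so multiplying its count for $m$ edges by
$(12-m)/12$ gives the list for $Gv^6_{16}$. For $Gv^6_{14}$ we have
$28=5\cdot4+8$ and $31=\binom{10}{2}-12-2$.

\begin{table}[!htpb]
{\small
$$
\begin{array}{|c|l|l|r|}\hline
H&\text{description}&\text{computation}&\kappa(H)\\ \hline
Gv^4_1&\text{$4$-cycle}&&1\\
Gv^4_2&K_4&(3,6,1)&-2\\ \hline
Gv^5_1&\text{$5$-cycle}&&-1\\
Gv^5_2&K_{2,3}&&1\\
Gv^5_3&\text{$K_4$, one edge subdivided}&0-(-2)&2\\
Gv^5_4&\text{$4$-wheel}&(4,14,8,1)&3\\
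Gv^5_5&K_5^-&\text{not an atom}&0\\ \hline
Gv^6_1&K_{2,4}&&1\\
Gv^6_2&\text{$K_{2,3}$, one edge subdivided}&0-1&-1\\
Gv^6_3&\text{$K_4$, one edge replaced by two $2$-edge paths}&2-0&2\\
Gv^6_4&\text{$6$-cycle}&&1\\
Gv^6_5&\text{$K_4$, one edge subdivided twice}&0-2&-2\\
Gv^6_6&\text{$4$-wheel, one rim edge subdivided}&0-3&-3\\
Gv^6_7&\text{$K_4$ and $Gv^5_3$ glued along a triangle}&\text{not an atom}&0\\
Gv^6_8&\text{$5$-wheel}&(5,25,25,10,1)&-4\\
Gv^6_9&\text{two $K_4$ glued along an edge, minus that edge}&(4,20,29,10,1)&4\\
Gv^6_{10}&\text{$K_4$, two adjacent edges subdivided}&0-2&-2\\
Gv^6_{11}&\text{$4$-wheel, one spoke subdivided}&2-3&-1\\
Gv^6_{12}&\text{$K_5^-$, edge of separating triangle subdivided}&3-0&3\\
Gv^6_{13}&\text{triangular prism}&(3,15,9,1)&-4\\
Gv^6_{14}&\text{triangular prism plus an edge}&(5,28,31,10,1)&-1\\
Gv^6_{15}&\text{$K_4$ and $4$-wheel glued along a triangle}&\text{not an atom}&0\\
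Gv^6_{16}&\text{octahedron minus an edge}&(8,55,91,49,11,1)&5\\
Gv^6_{17}&\text{$K_4$ and $K_5^-$ glued along a face}&\text{not an atom}&0\\
Gv^6_{18}&\text{octahedron}&(16,132,273,196,66,12,1)&16\\
Gv^6_{19}&\text{$K_4$, two disjoint edges subdivided}&1-2&-1\\ \hline
\end{array}
$$
}
\caption{The invariant $\kappa$ of the irreducible planar graphs with four, five
and six vertices.}
\label{t.kappa}
\end{table}

Every atom in the table has $\kappa\ne0$, but this does not persist. The
$4$-wheel with two opposite spokes subdivided is an atom, and by
\eqref{eq.subdiv} it has $\kappa=\kappa(Gv^6_{19})-\kappa(Gv^6_{11})=0$. So
Theorem~\ref{thm.1}(b) does not decide whether every atom is needed in the product
formula, and we leave this open.

\begin{question}
Is $\Psi_H\ne1$ for every $H\in\calA$?
\end{question}

\begin{thebibliography}{JTTU}

\bibitem[Ar]{Ar}
C. Armond, \emph{The head and tail conjecture for alternating knots},
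Algebr. Geom. Topol. \textbf{13} (2013), 2809--2826.

\bibitem[AD1]{AD1}
C. Armond and O. T. Dasbach, \emph{Rogers--Ramanujan type identities and the head
and tail of the colored Jones polynomial}, arXiv:1106.3948.

\bibitem[AD2]{AD2}
C. Armond and O. T. Dasbach, \emph{The head and tail of the colored Jones
polynomial for adequate knots}, Proc. Amer. Math. Soc. \textbf{145} (2017),
1357--1367, arXiv:1310.4537.

\bibitem[Ba]{Ba}
G. A. Baker, \emph{Linked-cluster expansion for the graph-vertex coloration
problem}, J. Combin. Theory Ser. B \textbf{10} (1971), 217--231.

\bibitem[Bi]{Bi}
N. Biggs, \emph{Algebraic graph theory}, second ed., Cambridge University Press,
1993.

\bibitem[DL]{DL}
O. T. Dasbach and X.-S. Lin, \emph{On the head and the tail of the colored Jones
polynomial}, Compos. Math. \textbf{142} (2006), 1332--1342.

\bibitem[EHL]{EHL}
M. Elhamdadi, M. Hajij and J. S. F. Levitt, \emph{$q$-series and quantum spin
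networks}, arXiv:1810.01759.

\bibitem[GL]{GL}
S. Garoufalidis and T. T. Q. L\^e, \emph{Nahm sums, stability and the colored
Jones polynomial}, Res. Math. Sci. \textbf{2} (2015), 1--55.

\bibitem[GNV]{GNV}
S. Garoufalidis, S. Norin and T. Vuong, \emph{Flag algebras and the stable
coefficients of the Jones polynomial}, European J. Combin. \textbf{51} (2016),
165--189, arXiv:1309.5867.

\bibitem[GV]{GV}
S. Garoufalidis and T. Vuong, \emph{Alternating knots, planar graphs and
$q$-series}, Ramanujan J. \textbf{36} (2015), 501--527, arXiv:1304.1071.

\bibitem[Ha]{Ha}
M. Hajij, \emph{The tail of a quantum spin network}, arXiv:1308.2369.

\bibitem[JTTU]{JTTU}
S. Jansen, S. J. Tate, D. Tsagkarogiannis and D. Ueltschi, \emph{Multispecies
virial expansions}, arXiv:1304.2199.

\bibitem[KL]{KL}
L. H. Kauffman and S. Lins, \emph{Temperley--Lieb recoupling theory and
invariants of $3$-manifolds}, Ann. of Math. Stud. 134, Princeton University
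Press, 1994.

\bibitem[Li]{Li}
W. B. R. Lickorish, \emph{An introduction to knot theory}, Grad. Texts in Math.
175, Springer, 1997.

\bibitem[MV]{MV}
K. Morgan and L. Vena, \emph{Expressing the coefficients of the chromatic
polynomial in terms of induced subgraphs: a systematic approach}, Discrete
Mathematics Days, Alcal\'a de Henares, 2024.

\bibitem[Wh]{Wh}
H. Whitney, \emph{A logical expansion in mathematics}, Bull. Amer. Math. Soc.
\textbf{38} (1932), 572--579.

\end{thebibliography}
\end{document}
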